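\documentclass[11pt]{article}
\usepackage{fullpage,amsmath,amssymb,amsthm}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Int}{\operatorname{int}}
\newcommand{\core}{\operatorname{core}}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}
\newtheorem{ex}[thm]{Example}
\numberwithin{equation}{section}

\title{Sharp rigidity for anchored symplectic embeddings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Hutchings, Roy, Weiler, and Yao showed that an anchored symplectic embedding between four-dimensional convex toric domains forces an inclusion of moment regions, provided that the intercepts of the regions satisfy an inequality. They also showed that two anchors force inclusion when both domains are convex or both are concave. We prove that two anchors force inclusion for all toric domains. For one anchor we drop the inequality, allow any monotone target, and compute exactly which part of a convex moment region must lie in the target. This leads to a classification of the convex and concave toric domains for which one anchor always forces inclusion.
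\end{abstract}

\section{Introduction}

\subsection{Basic definitions}

Let $X$ and $X'$ be compact domains in $\C^2$ with the standard symplectic form $\omega$, and let $\gamma\subset\partial X$ and $\gamma'\subset\partial X'$ be oriented knots. A symplectic embedding of $X$ is always understood to be defined on a neighborhood of $X$. The following notions were introduced by Hutchings, Roy, Weiler, and Yao \cite{HRWY}.

\begin{defn}
An \emph{anchored symplectic embedding} $(X,\gamma)\to(X',\gamma')$ consists of a symplectic embedding $\varphi:X\to\Int(X')$ and an \emph{anchor}. This is a compact embedded symplectic surface $\Sigma$ in the cobordism $X'\setminus\varphi(\Int(X))$, with $\partial\Sigma=\gamma'-\varphi(\gamma)$, which meets the boundary of the cobordism transversely and only along $\partial\Sigma$. A \emph{2-anchored symplectic embedding} $(X,\gamma_1,\gamma_2)\to(X',\gamma_1',\gamma_2')$ has two disjoint anchors, one for each pair $(\gamma_i,\gamma_i')$.
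\end{defn}

For several families of toric domains, it is shown in \cite{HRWY} that an anchored embedding exists only when the first domain is already a subset of the second. Our aim is to find the exact extent of this rigidity.

\begin{remark}
The theorems of \cite{HRWY} are the strongest earlier results on anchors that we know. They build on the obstructions to ordinary embeddings in \cite{beyond}, which have recently been extended in \cite{coyne,MST}. Two other results are close in spirit and enter our proofs. One is Gromov's Lagrangian intersection theorem \cite{gromov}, which underlies the Benci--Sikorav rigidity theorem for domains in $T^*T^n$ \cite{sikorav}. The other is the nonsqueezing theorem for cubes of Gutt and Hutchings \cite{GH}.
\end{remark}

\subsection{Toric domains}

Write $\mu=(\mu_1,\mu_2)=(\pi|z_1|^2,\pi|z_2|^2)$. As in \cite{HRWY}, a \emph{toric domain} is a set $X_\Omega=\mu^{-1}(\Omega)$, where $\Omega\subset\R^2_{\ge0}$ is the compact region bounded by the axes and a simple arc $\partial_+\Omega$. The arc runs from $(a(\Omega),0)$ to $(0,b(\Omega))$, with $a(\Omega),b(\Omega)>0$, and otherwise avoids the axes. Interiors of such regions are taken in $\R^2_{\ge0}$.

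The domain is \emph{monotone} if $(x,y)\in\Omega$ implies $[0,x]\times[0,y]\subset\Omega$. It is \emph{convex} if it is monotone and $\Omega$ is convex, and \emph{concave} if $\R^2_{\ge0}\setminus\Omega$ is convex. Concave toric domains are monotone. We write $P(a,b)$, $E(a,b)$, and $B^4(a)$ for polydisks, ellipsoids, and balls, and $\Delta(a)\subset\C$ for the closed round disk of area $a$.

Put $\C_1=\C\times\{0\}$ and $\C_2=\{0\}\times\C$. These planes meet $\partial X_\Omega$ in circles denoted by $e_{1,0}$ and $e_{0,1}$. If $\partial_+\Omega$ fails to be smooth and transverse to the axis at an endpoint, we interpret transversality of an anchor to mean that near the corresponding circle it lies in the coordinate plane (or its image under $\varphi$). We study anchored embeddings
\begin{equation}\label{eq:anch}
(X_\Omega,e_{1,0})\longrightarrow(X_{\Omega'},e_{1,0}).
\end{equation}

\begin{defn}
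Let $X_\Omega$ be convex and let $m=m(\Omega)$ be the maximum of $x+y$ on $\Omega$. Define $\Omega^\sharp$ to be the convex hull of $\Omega\cup\{(0,m)\}$, define $\Omega^\flat$ to be the reflection of $\Omega^\sharp$ in the diagonal, and put $\Omega^\diamond=\Omega^\sharp\cap\Omega^\flat$.
\end{defn}

All three regions define convex toric domains. For $0\le S\le m$, let $x_+(S)$ be the largest value of $x$ on $\Omega\cap\{x+y=S\}$. On the line $x+y=S$ the three regions are given by
\begin{equation}\label{eq:slices}
\Omega^\sharp:\ x\le x_+(S),\qquad \Omega^\flat:\ y\le x_+(S),\qquad \Omega^\diamond:\ \max(x,y)\le x_+(S).
\end{equation}
Thus $\Omega^\diamond$ is the union of the segments from $(x,y)$ to $(y,x)$, over all $(x,y)\in\Omega$ with $x\ge y$.

\begin{defn}
Let $X_\Omega$ be monotone. The \emph{core} of $\Omega$ is the set of $(x,y)\in\Omega$ such that either $x\ge y$, or the segment from $(x,y)$ to $(y,x)$ lies in $\Omega$. We call $\Omega$ \emph{wide} if $\core(\Omega)=\Omega$.
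\end{defn}

In the convex case, \eqref{eq:slices} gives
\begin{equation}\label{eq:core}
\core(\Omega)=\{(x,y)\in\Omega\mid x\ge y\text{ or }(y,x)\in\Omega\}=\Omega\cap\Omega^\flat.
\end{equation}

\begin{ex}
The regions of $P(a,b)$ and $E(a,b)$ are wide exactly when $a\ge b$. A convex region is wide if it is symmetric about the diagonal, or if $a(\Omega)\ge2b(\Omega)$. The quadrilateral with vertices $(0,0)$, $(5,0)$, $(2,4)$, $(0,4)$ is not wide, although $a(\Omega)>b(\Omega)$.
\end{ex}

\subsection{Statement of main results}

An anchored embedding \eqref{eq:anch} is shown in \cite{HRWY} to force $\Omega\subset\Omega'$ in two cases. In the first, $X_\Omega=P(a,1)$ with $a>1$ and the target is a ball \cite[Thm.\ 1.9]{HRWY}. In the second, both domains are convex and
\begin{equation}\label{eq:ab}
a(\Omega)>b(\Omega')
\end{equation}
\cite[Thm.\ 1.12]{HRWY}. Our first theorem contains both and assumes no relation between the two regions.

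\begin{thm}\label{thm:main}
(proved in \S\ref{sec:convex})
Let $X_\Omega$ be a convex toric domain and $X_{\Omega'}$ a monotone toric domain.
\begin{description}
\item{(a)} If an anchored embedding \eqref{eq:anch} exists, then $\Omega\subset\Int(\Omega')$ or $\Omega^\diamond\subset\Int(\Omega')$.
\item{(b)} An anchored embedding \eqref{eq:anch} exists if $\Omega\subset\Int(\Omega')$, or if $\Omega^\flat\subset\Int(\Omega')$, or more generally if $X_{\Omega^\sharp}$ has an ordinary symplectic embedding into $\Int(X_{\Omega'})$.
\end{description}
\end{thm}

\begin{remark}
The point $(0,a(\Omega))$ lies in $\Omega^\diamond$, so \eqref{eq:ab} excludes the second alternative in (a). For $P(a,1)$ with $a\ge1$ we have $\Omega\subset\Omega^\diamond$. This recovers the two results quoted above.
\end{remark}

The next theorem identifies the part of $\Omega$ which every target must contain.

\begin{thm}\label{thm:core}
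(proved in \S\ref{sec:convex})
Let $X_\Omega$ be a monotone toric domain. If an anchored embedding \eqref{eq:anch} into a monotone toric domain exists, then $\core(\Omega)\subset\Int(\Omega')$. When $X_\Omega$ is convex this is optimal: the intersection of all $\Omega'$ such that $X_{\Omega'}$ is convex and \eqref{eq:anch} exists is exactly $\core(\Omega)$.
\end{thm}

We can now say precisely when hypothesis \eqref{eq:ab} can be deleted.

\begin{thm}\label{thm:wide}
(proved in \S\ref{sec:convex} and \S\ref{sec:concave})
For a convex or concave toric domain $X_\Omega$, the following are equivalent.
\begin{description}
\item{(i)} $\Omega$ is wide.
\item{(ii)} For every monotone $X_{\Omega'}$, an anchored embedding \eqref{eq:anch} exists if and only if $\Omega\subset\Int(\Omega')$.
\item{(iii)} For every convex $X_{\Omega'}$, the existence of \eqref{eq:anch} implies $\Omega\subset\Omega'$.
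\end{description}
The implication (i)$\Rightarrow$(ii) holds for every monotone $X_\Omega$. In the concave case, (i) is equivalent to $B^4(b(\Omega))\subset X_\Omega$.
\end{thm}

\begin{remark}
Suppose that $\Omega$ is convex and not wide. For $c>1$ close to $1$, the target $\Omega'=c\Omega^\flat$ violates (iii) and has $b(\Omega')=c\,a(\Omega)$. So for each convex source, either \eqref{eq:ab} is unnecessary, or the threshold $a(\Omega)$ in it cannot be raised.
\end{remark}

With two anchors, inclusion is proved in \cite[Thms.\ 1.16, 1.17]{HRWY} when the domains are both convex or both concave. In fact no hypothesis is needed, not even that the domains be star-shaped.

\begin{thm}\label{thm:two}
(proved in \S\ref{sec:two})
For arbitrary toric domains $X_\Omega$ and $X_{\Omega'}$ in $\C^2$, a 2-anchored symplectic embedding $(X_\Omega,e_{1,0},e_{0,1})\to(X_{\Omega'},e_{1,0},e_{0,1})$ exists if and only if $\Omega\subset\Int(\Omega')$.
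\end{thm}

\subsection{More about anchors}

The necessary and sufficient conditions of Theorem~\ref{thm:main} agree when $\Omega$ is wide. They also give exact criteria in the following cases.

\begin{cor}\label{cor:exact}
(proved in \S\ref{sec:convex})
Let $X_\Omega$ be convex and $X_{\Omega'}$ monotone.
\begin{description}
\item{(a)} If $b(\Omega)=m(\Omega)$, for instance if $X_\Omega=E(a,b)$ with $a\le b$, then \eqref{eq:anch} exists if and only if $X_\Omega$ symplectically embeds into $\Int(X_{\Omega'})$.
\item{(b)} Suppose that $x+y$ attains its maximum on $\Omega$ at a point with $x\ge y$, and that $X_{\Omega'}$ is concave, for instance an ellipsoid. Then \eqref{eq:anch} exists if and only if $\Omega\subset\Int(\Omega')$ or $\Omega^\flat\subset\Int(\Omega')$.
\end{description}
\end{cor}

\begin{remark}
By (a), a criterion for \eqref{eq:anch} covering all convex pairs would have to include the ordinary embedding problem for ellipsoids, with its infinite staircase \cite{McSch}. The natural candidate is the condition in Theorem~\ref{thm:main}(b). We do not know whether that condition is always necessary.
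\end{remark}

\begin{remark}
With one anchor, some assumption on the target is required. A large translation in $z_1$ preserves $\C_1$ and moves $X_\Omega$ into $\{\mu_1>1\}$. This gives anchored embeddings into non-monotone toric domains with $b(\Omega')$ arbitrarily small.
\end{remark}

\subsection{Idea of the proofs}

An anchor extends to a symplectic plane in $\C^2$ which is standard outside the target. Two anchors give two planes crossing once. We complete their complement to a manifold which looks like $T^*T^2$ at infinity. There the image of a torus $\mu^{-1}(p)$, with $p\notin\Omega'$, would be a Hamiltonian displacement of $\mu^{-1}(p)$, contradicting Gromov's theorem.

Given one anchor, we follow \cite{HRWY} and use embedded contact homology (ECH) to find a second plane. It passes through the source along either $\C_2$ or $\C_1$. In the first case we have two anchors. Hypothesis \eqref{eq:ab} serves in \cite{HRWY} to rule out the second case, and the main new step is to exploit that case instead. The two planes then cut a polydisk $P(x,y)\subset X_\Omega$ in parallel disks. Inflating along them by amounts $t_1,t_2$ with $t_1+t_2=x-y$ turns the polydisk into a cube, and nonsqueezing for cubes gives $(x-t_1,x-t_2)\in\Omega'$. These points sweep out $\Omega^\diamond$.

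Inflation goes back to Lalonde and McDuff \cite{LM}. Hind and Kerman \cite{HK} combine it with Gromov's theorem in a different problem. We collect the input from ECH in \S\ref{sec:ech} and prove the theorems in \S\ref{sec:proofs}.

\section{ECH of perturbations of convex and monotone toric domains}
\label{sec:ech}

The purpose of this section is to produce one holomorphic curve, in Proposition~\ref{prop:curve}.

\subsection{Embedded contact homology}

We use the conventions of \cite[\S2]{HRWY}; see also \cite{lec}. Let $X_\pm$ be smooth star-shaped domains such that the standard Liouville form restricts to nondegenerate contact forms $\lambda_\pm$ on $Y_\pm=\partial X_\pm$. Let $\varphi:X_-\to\Int(X_+)$ be a symplectic embedding. The cobordism $W=X_+\setminus\varphi(\Int(X_-))$ is diffeomorphic to $[0,1]\times S^3$. Let $\overline W$ be its completion, with coordinate $s$ on the ends, and let $J$ be a cobordism-admissible almost complex structure, equal to $J_\pm$ on the ends. We write $I$ for the ECH index and $\ell$ for linking number. Recall that $ECH_2(Y_\pm)\cong\Z/2$ and $I(\emptyset)=0$. We need the following facts.

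\begin{description}
\item[(E1)] Suppose that $J_\pm$ are generic. For each $L$ there is a degree-preserving chain map $\phi:ECC^L(Y_+)\to ECC^L(Y_-)$ which takes cycles that are nonzero in $ECH(Y_+)$ to cycles that are nonzero in $ECH(Y_-)$. If $\langle\phi\alpha,\beta\rangle\ne0$, then there is a broken $J$-holomorphic current from $\alpha$ to $\beta$. See \cite{HT} and \cite[Prop.\ 2.25]{HRWY}.

\item[(E2)] By exactness, every nonconstant holomorphic curve has a positive end, and the total action of its negative ends is at most that of its positive ends. Hence a current starting at one simple orbit is a single somewhere injective curve. Also, if a broken current ends at a nonempty orbit set, then each of its levels has a negative end.

\item[(E3)] A somewhere injective curve $C$ in $\overline W$ from $\alpha$ to $\beta$ satisfies $\operatorname{ind}(C)\le I(\alpha)-I(\beta)$, and equality implies that $C$ is embedded \cite[Thm.\ 4.15]{revisited}. If $J$ is generic on an open subset of $\Int(W)$ which $C$ meets, then $\operatorname{ind}(C)\ge0$ \cite{dragnev}.

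\item[(E4)] An end at a simple orbit $\gamma$ is a graph over the trivial cylinder which decays exponentially with all derivatives. Suppose that $\gamma$ is elliptic, with rotation number in $(0,1)$ for the Seifert framing, and consider an end not contained in $\R\times\gamma$. Its slices for large $|s|$ are disjoint from $\gamma$. Their linking number with $\gamma$ is at most $0$ for a positive end at $\gamma$, and at least $1$ for a negative end at any cover of $\gamma$. See \cite{HWZ,siefring} and \cite[Lem.\ 5.3]{lec}.

\item[(E5)] Let $Z$ be a connected embedded holomorphic curve which equals the trivial cylinders over simple orbits $\gamma_\pm$ on the ends. Let $C\ne Z$ be an irreducible somewhere injective curve, with slices $\eta_\pm$ for $\pm s$ large. Then
\[
\ell(\eta_+,\gamma_+)-\ell(\eta_-,\gamma_-)=\#(C\cap Z)\ge0,
\]
and the value $0$ occurs only if $C$ and $Z$ are disjoint. This is intersection positivity, as in the proof of \cite[Lem.\ 2.28]{HRWY}. It also holds in a symplectization.
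\end{description}

\subsection{Reeb dynamics on the boundary of a toric domain}

A convex toric domain can be approximated arbitrarily well by the \emph{$L$-nice} star-shaped domains constructed in \cite[Lem.\ 2.5]{HRWY}. Their boundaries are nondegenerate and meet $\C_1$ and $\C_2$ in Reeb orbits $e_{1,0}$ and $e_{0,1}$, with rotation numbers in $(0,1)$. The simple orbits of action less than $L$ are elliptic orbits $e_{p,q}$ with $p,q\ge0$ and positive hyperbolic orbits $h_{p,q}$ with $p,q\ge1$. For a suitable trivialization $\tau$, each has $c_\tau=p+q$ and $Q_\tau=pq$, and their linking numbers are nonnegative. The iterates of action less than $L$ have Conley--Zehnder index $1$ in the elliptic case and $0$ in the hyperbolic case. The definition of $I$ therefore gives:
\begin{equation}\label{eq:low}
\text{if $\beta\ne\emptyset$ is an orbit set of action $<L$, then $I(\beta)\ge2$, with equality only for $e_{1,0}$ and $e_{0,1}$.}
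\end{equation}

We need less from the target. Call a smooth star-shaped domain with nondegenerate boundary \emph{admissible} if the following hold:
\begin{itemize}
\item its boundary meets $\C_1$ and $\C_2$ in Reeb orbits $e_{1,0}$ and $e_{0,1}$;
\item the orbit $e_{0,1}$ is elliptic with rotation number in $(0,1)$;
\item every other simple Reeb orbit links positively with $e_{0,1}$.
\end{itemize}
An example is $E(A,B)$ with $A/B>1$ irrational.

\begin{lem}\label{lem:adm}
If $X_{\Omega'}$ is monotone and $K\subset\Int(X_{\Omega'})$ is compact, there is an admissible domain $X_+\subset\Int(X_{\Omega'})$ with $K\subset\Int(X_+)$.
\end{lem}

\begin{proof}
Approximate $\partial_+\Omega'$ from inside by a smooth curve whose outward normal $(n_1,n_2)$ has positive components. Make the curve linear with irrational slope near each axis, with slope in $(-1,0)$ near the $y$-axis. The Reeb field is a positive multiple of $n_1\partial_{\theta_1}+n_2\partial_{\theta_2}$, where $\theta_i\in\R/\Z$ are the angular coordinates. So $e_{1,0}$ and $e_{0,1}$ are nondegenerate and have invariant neighborhoods containing no other simple orbits. The rotation number of $e_{0,1}$ is $n_1/n_2\in(0,1)$.

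A generic $C^\infty$-small perturbation away from these two circles makes all orbits nondegenerate. It preserves the fact that $\theta_1$ strictly increases along the flow off $e_{0,1}$, and this gives the linking condition.
\end{proof}

\subsection{Special properties of ECH cobordism maps}

\begin{lem}\label{lem:cycle}
Let $X_+$ be admissible and $J_+$ generic. The only holomorphic current in $\R\times Y_+$ from $e_{0,1}$ to a nonempty orbit set is the trivial cylinder. Moreover, $e_{0,1}$ is a cycle representing the nonzero class in $ECH_2(Y_+)$.
\end{lem}

\begin{proof}
By (E2) such a current is a single curve $C$. Suppose that it differs from $Z=\R\times e_{0,1}$. Then $\ell(\eta_+,e_{0,1})\le0$ by (E4). Each negative end contributes positively to $\ell(\eta_-,e_{0,1})$, by (E4) and admissibility. This contradicts (E5).

Now choose an ellipsoid $E=E(A,B)$, with $A/B>1$ irrational, containing $X_+$ in its interior. The ECH differential of $\partial E$ vanishes, and $e_{0,1}$ generates $ECH_2(\partial E)$. In the completion of $E\setminus\Int(X_+)$, choose $J$ so that the cylinder $Z$ determined by $\C_2$ is holomorphic. The argument of the first paragraph applies to this cobordism and to $\R\times\partial E$ as well. Going down level by level, we see that a broken current from $e_{0,1}$ to a nonempty orbit set must end at $e_{0,1}$. By (E1), $\phi(e_{0,1})$ is a cycle representing the nonzero class of degree $2$. It can therefore only be $e_{0,1}$.
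\end{proof}

\begin{prop}\label{prop:curve}
Let $X_+$ be admissible, let $L$ exceed the action of its orbit $e_{0,1}$, let $X_-$ be $L$-nice, and let $\varphi:X_-\to\Int(X_+)$ be a symplectic embedding.
\begin{description}
\item{(a)} For some cobordism-admissible $J$, there is a connected embedded $J$-holomorphic curve $C\subset\overline W$ from $e_{0,1}$ to either $e_{0,1}$ or $e_{1,0}$.
\item{(b)} Suppose that $Z\subset\overline W$ is a connected embedded symplectic surface which equals the trivial cylinders over $e_{1,0}$ outside a compact subset of $\Int(W)$. Then we can take $C$ disjoint from $Z$. If its negative end is at $e_{1,0}$, then $\ell(\eta_-,e_{1,0})=1$.
\end{description}
\end{prop}

\begin{proof}
In (a), take $J$ generic. In (b), take $J$ so that $Z$ is holomorphic, $J_\pm$ are generic, and $J$ is generic on $\Int(W)\setminus Z$.

By Lemma~\ref{lem:cycle} and (E1), there is a broken current from $e_{0,1}$ to a generator of degree $2$. By Lemma~\ref{lem:cycle} it has no levels in $\R\times Y_+$. Its level in $\overline W$ is thus a somewhere injective curve $C$ from $e_{0,1}$ to a nonempty orbit set $\beta$ of action less than $L$. This curve crosses $W$ and is not $Z$, so (E3) gives $0\le\operatorname{ind}(C)\le2-I(\beta)$. By \eqref{eq:low}, $\beta$ is $e_{0,1}$ or $e_{1,0}$ and equality holds. Hence $C$ is embedded.

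For (b), note that $\ell(\eta_+,e_{1,0})=1$, so (E5) reads $\#(C\cap Z)=1-\ell(\eta_-,e_{1,0})\ge0$. The linking number here equals $1$ if $\beta=e_{0,1}$, and is at least $1$ by (E4) if $\beta=e_{1,0}$. In both cases it must equal $1$, and $C\cap Z=\emptyset$.
\end{proof}

\section{Proofs of the main theorems}
\label{sec:proofs}

\subsection{Preliminary lemmas}

Fix a toric domain $X'=X_{\Omega'}$. A \emph{horizontal plane} is a connected, properly embedded symplectic surface in $\C^2$ which agrees with $\C_1$ outside a compact subset of $\Int(X')$. A \emph{vertical plane} is defined in the same way using $\C_2$.

\begin{lem}\label{lem:planes}
A symplectic embedding $\varphi:X_\Omega\to\Int(X')$ admits an anchor as in \eqref{eq:anch} if and only if there is a horizontal plane $D_1$ with $\varphi^{-1}(D_1)=\C_1$ near $X_\Omega$. It admits two anchors as in Theorem~\ref{thm:two} if and only if, in addition, one can find a vertical plane $D_2$ with $\varphi^{-1}(D_2)=\C_2$ near $X_\Omega$ and $D_1\cap D_2=\{\varphi(0)\}$.
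\end{lem}

\begin{proof}
Given the planes, intersect them with the cobordism. Conversely, let $\Sigma$ be an anchor. We first make it lie in the coordinate plane near its boundary, if it does not already.

Near $e_{1,0}$ use the coordinates $s=\mu_1-a(\Omega)$, $\theta_1$, and $z_2$. The boundary of $X_\Omega$ has the form $s=O(|z_2|^2)$. By transversality, $\varphi^{-1}(\Sigma)$ is a graph $z_2=f(s,\theta_1)$ over $s\ge0$, with $f(0,\theta_1)=0$. Replace $f$ by $\chi(s/\epsilon)f$, where $\chi$ vanishes near $0$ and equals $1$ on $[1,\infty)$. For $s\le\epsilon$, the new function is $O(s)$, its $s$-derivative is $O(1)$, and its $\theta_1$-derivative is $O(\epsilon)$. So its graph stays in the cobordism, and $\omega$ restricts to it as $(1+O(\epsilon))\,ds\wedge d\theta_1$.

Do the same at $\partial X'$, and then adjoin $\varphi(X_\Omega\cap\C_1)$ and $\C_1\setminus X'$. The result is connected because $\C^2$ contains no closed symplectic surface. The modifications take place arbitrarily near $\partial\Sigma$, so disjoint anchors stay disjoint.
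\end{proof}

In particular, if $\Omega\subset\Int(\Omega')$, then the inclusion has two anchors. The lemma also shows that an anchored embedding restricts to an anchored embedding of every toric subdomain. If $X'$ is monotone, it remains anchored when $\Omega'$ is replaced by $c\Omega'$ with $c<1$ close to $1$.

We will twice use the following surfaces. For a smooth function $\vartheta:[0,\infty)\to[0,\pi/2]$, the map
\begin{equation}\label{eq:hopf}
\C\longrightarrow\C^2,\qquad \zeta\longmapsto\big(\zeta\cos\vartheta(\pi|\zeta|^2),\ \zeta\sin\vartheta(\pi|\zeta|^2)\big)
\end{equation}
is a symplectic embedding, since it pulls back the standard Liouville form to that of $\C$.

A \emph{cross} consists of a horizontal plane $D_1$ and a vertical plane $D_2$ meeting in one point, together with a germ of symplectomorphism $\Psi_0$ taking $0$ to that point and $\C_i$ to $D_i$.

\begin{lem}\label{lem:collar}
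Given a cross, there is a symplectic embedding $\Psi$ into $\C^2$ of a neighborhood of $\C_1\cup\C_2\cup(\C^2\setminus\Int(X'))$ such that $\Psi(\C_i)=D_i$, $\Psi=\Psi_0$ near $0$, and $\Psi$ is the identity near $\C^2\setminus\Int(X')$.

Suppose also that $\iota_1,\iota_2$ are symplectic embeddings into $\Int(X')\setminus\{\Psi_0(0)\}$ of a neighborhood of $\Delta(x)\times\{0\}$, with $\iota_i^{-1}(D_i)=\C_1$. Then we can arrange that
\begin{equation}\label{eq:product}
\iota_1(z,w)=\Psi(g_1(z),w),\qquad \iota_2(z,w)=\Psi(w,g_2(z))
\end{equation}
for $z\in\Delta(x)$ and $w$ small, where $g_i:\Delta(x)\to\C\setminus\{0\}$ are area-preserving embeddings.
\end{lem}

\begin{proof}
Compactify a large ball to $\C P^2$. Then $D_i$ closes up to a connected symplectic surface which meets the line at infinity once, positively. It represents the class of a line, so by adjunction it is a sphere of self-intersection $1$. Hence $D_i\cap X'$ is a disk, and the standard trivialization of its normal bundle along the boundary extends over it. By Stokes' theorem it has the same area as $\C_i\cap X'$.

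Moser's argument gives an area-preserving diffeomorphism $\C_i\to D_i$ which equals $\Psi_0$ near $0$ and the identity near $\C_i\setminus\Int(X')$. This determines $g_i$. Cover the diffeomorphism by an isomorphism of symplectic normal bundles which is the identity near $\C_i\setminus\Int(X')$. We may require it to agree with the derivative of $\Psi_0$ near $0$, and with that of $\iota_i$ near $g_i(\Delta(x))$. Indeed, these conditions are imposed on disjoint disks, and $Sp(2,\R)$ is connected.

The relative symplectic neighborhood theorem now gives a symplectic immersion $\Psi$ with all the prescribed germs. It is injective on the closed set $\C_1\cup\C_2\cup(\C^2\setminus\Int(X'))$ and is the identity outside a compact set. It is therefore injective on a smaller neighborhood.
\end{proof}

Given $\Psi$, we put $M=\C^2\setminus(D_1\cup D_2)$, choose $\delta>0$ so that $\Psi$ is defined on $\{\min(\mu_1,\mu_2)<2\delta\}$, and put $N=\{\min(\mu_1,\mu_2)<\delta\}$.

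\subsection{Results for two anchors}
\label{sec:two}

We use the following theorem of Gromov \cite{gromov}; see also \cite{chekanov}. Let $\Lambda$ be a closed Lagrangian submanifold of a geometrically bounded symplectic manifold, and suppose that every disk with boundary on $\Lambda$ has zero area. Then no compactly supported Hamiltonian diffeomorphism displaces $\Lambda$ from itself.

\begin{proof}[Proof of Theorem~\ref{thm:two}]
We have already seen the ``if'' part. For the converse, Lemma~\ref{lem:planes} gives a cross with $\Psi_0=\varphi$, and Lemma~\ref{lem:collar} gives $\Psi$. Choose a connected open neighborhood $U$ of $\Omega$ in $\R^2_{\ge0}$ such that $\varphi$ maps $\mu^{-1}(U)$ into $\Int(X')$, with $\varphi^{-1}(D_i)=\C_i$ there.

Suppose that $\Omega\not\subset\Int(\Omega')$. Then $U\setminus\Omega'$ contains a point $p$ with positive coordinates. The tori
\[
\Lambda_0=\varphi(\mu^{-1}(p))\subset X',\qquad \Lambda_1=\mu^{-1}(p)\subset\C^2\setminus X'
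\]
are disjoint and lie in $M$.

\emph{Step 1: A Lagrangian isotopy.} Choose a smooth loop $c:[0,1]\to\R^2_{>0}$ based at $p$ as follows. On $[0,1/2]$ it travels in $U$ to a point so near the origin that $\varphi=\Psi$ around the corresponding torus. On $[1/2,1]$ it runs just above the $x$-axis, with $y<\delta$, until it passes $a(\Omega')$, and then returns to $p$ outside $\Omega'$. Let $\Lambda_\tau$ be the image of $\mu^{-1}(c(\tau))$ under $\varphi$ for $\tau\le1/2$, and under $\Psi$ for $\tau\ge1/2$. This is a Lagrangian isotopy in $M$.

Parametrize the tori by $(\theta_1,\theta_2)$, and so identify $H^1(\Lambda_\tau;\R)$ with $\R^2$. Since $\varphi$ and $\Psi$ are symplectic, the flux of the isotopy from time $0$ to time $\tau$ is $c(\tau)-p$. Linking numbers with $D_2$ and $D_1$ define classes $\nu_1,\nu_2\in H^1(M;\R)$. These restrict to $[d\theta_1]$ and $[d\theta_2]$ on the small torus $\Lambda_{1/2}$, and hence on every $\Lambda_\tau$.

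\emph{Step 2: Completing $M$.} The coordinates $(\mu,\theta)$ identify $(\C\setminus\{0\})^2$ with $\R^2_{>0}\times T^2\subset T^*T^2$. Use $\Psi$ to glue
\[
\{(\mu,\theta)\in\R^2\times T^2\mid\min(\mu_1,\mu_2)<\delta\}
\]
to $M$, and call the result $\widehat M$. Since $\Psi$ is the identity outside $X'$, the manifold $\widehat M$ agrees with $T^*T^2$ outside a compact set. So it is geometrically bounded. The inclusion $M\subset\widehat M$ is a homotopy equivalence. Hence the symplectic form on $\widehat M$ has a primitive $\lambda$, and the classes $\nu_i$ extend to $\widehat M$.

Represent $\nu_i$ by a closed form $\alpha_i$ which, outside a compact set, is a constant linear combination of $d\theta_1$, $d\theta_2$, and $d\arg(\mu_1+i\mu_2)$. This is possible because these forms span the first cohomology of the end. For $v\in\R^2$, define a vector field $V$ by $\omega(V,\cdot)=v_1\alpha_1+v_2\alpha_2$. It is symplectic, and it is complete because it is bounded on the end. Its time-one map $\Phi_v$ satisfies
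\[
[\Phi_v^*\lambda-\lambda]=v_1\nu_1+v_2\nu_2.
\]

\emph{Step 3: The contradiction.} By Steps 1 and 2, the class of $\lambda$ on the tori $\Phi_{p-c(\tau)}(\Lambda_\tau)$ is independent of $\tau$. These tori thus form an exact Lagrangian isotopy from $\Lambda_0$ to $\Lambda_1$, which extends to a compactly supported Hamiltonian isotopy of $\widehat M$.

On the other hand, the classes $\nu_i$ show that $\pi_1(\Lambda_0)$ injects into $H_1(\widehat M)$. The boundary of any disk on $\Lambda_0$ is therefore contractible in $\Lambda_0$, and the disk has zero area by exactness. Gromov's theorem gives $\Lambda_0\cap\Lambda_1\ne\emptyset$, a contradiction.
\end{proof}

\subsection{Results for convex toric domains}
\label{sec:convex}

We first turn the curve of Proposition~\ref{prop:curve} into a plane.

\begin{prop}\label{prop:second}
Let $X_\Omega$ be convex, let $X'$ be monotone, and let $\varphi:X_\Omega\to\Int(X')$ be a symplectic embedding.
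\begin{description}
\item{(a)} There is a vertical plane $D_2$ such that, near $X_\Omega$, the set $\varphi^{-1}(D_2)$ equals $\C_2$ or $\C_1$.
\item{(b)} Let $D_1$ be a horizontal plane with $\varphi^{-1}(D_1)=\C_1$ near $X_\Omega$. Then one of the following holds. Either $\varphi$ admits two anchors, or there are arbitrarily small $w\ne0$ for which $D_1$ belongs to a cross $(D_1,D_2)$ with $\varphi^{-1}(D_2)=\C\times\{w\}$ near $X_\Omega$.
\end{description}
\end{prop}

\begin{proof}
Fix $L>\max(a(\Omega),b(\Omega),b(\Omega'))$. Choose an $L$-nice domain $X_-$ containing $X_\Omega$ in its interior, and close enough to it that $\varphi$ embeds $X_-$ into $\Int(X')$. By Lemma~\ref{lem:adm}, choose an admissible $X_+\subset\Int(X')$ containing $\varphi(X_-)$ in its interior. In (b), also arrange that $\varphi^{-1}(D_1)=\C_1$ near $X_-$ and that $D_1=\C_1$ outside a compact subset of $\Int(X_+)$. Then $D_1\cap W$ completes to a surface $Z$ as in Proposition~\ref{prop:curve}(b). Let $C$ be the curve given by that proposition.

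\emph{Step 1: Compressing the ends.} Let $X_\pm^\epsilon$ be the image of $X_\pm$ under the Liouville flow for time $\pm\epsilon$. Take $\epsilon$ so small that $X_\Omega\subset\Int(X_-^\epsilon)$ and $X_+^\epsilon\subset\Int(X')$. Choose a diffeomorphism $\rho:\R\to(-\epsilon,\epsilon)$ with $\rho(s)=s$ near $0$ and $\rho(s)=\pm\epsilon-1/s$ for $\pm s$ large. Replacing $s$ by $\rho(s)$ on the ends defines a diffeomorphism
\[
\Gamma:\overline W\longrightarrow\Int(X_+^\epsilon)\setminus\varphi(X_-^\epsilon)
\]
which is the identity on $W$. On the ends, $\Gamma^*\omega=d(e^{\rho(s)}\lambda_\pm)$, which is compatible with $J$. Hence $\Gamma(C)$ is symplectic. In (b) it is disjoint from $D_1$.

By the exponential decay in (E4), $\Gamma(C)$ is tangent to infinite order to the appropriate coordinate plane along each of its two boundary circles. We can therefore extend it smoothly by $\C_2$ outside $X_+^\epsilon$. We can also cap it off smoothly by $\varphi(X_-^\epsilon\cap\C_2)$ or $\varphi(X_-^\epsilon\cap\C_1)$, according to its negative end. This proves (a).

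In (b), if the negative end is at $e_{0,1}$, then the resulting plane meets $D_1$ only at $\varphi(0)$. So $\varphi$ admits two anchors.

\emph{Step 2: Separating the planes.} It remains to treat (b) when the negative end is at $e_{1,0}$. We use a different cap, working in the coordinates given by $\varphi$. Write $X_-^\epsilon\cap\C_1=\Delta(a_0)\times\{0\}$, so that $a_0>a(\Omega)$. In a small neighborhood of this disk, $\Gamma(C)$ is a graph $z_2=f(z_1)$ over a collar in $\{\pi|z_1|^2>a_0\}$. The function $f$ vanishes to infinite order along $\partial\Delta(a_0)$. By Proposition~\ref{prop:curve}(b), it has no zeros in the collar and has winding number $1$.

For small $\eta>0$, we can therefore choose a smooth function $g:\Delta(a_0+2\eta)\to\C$ such that:
\begin{itemize}
\item $g=f$ outside $\Delta(a_0+\eta)$;
\item $g$ is a nonzero constant near $\Delta(a(\Omega))$;
\item $g$ has exactly one zero $q$, near which $g(z_1)=z_1-q$.
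\end{itemize}
For $0<\kappa<1$, let $\chi:\Delta(a_0+2\eta)\to[\kappa,1]$ be smooth, equal to $\kappa$ on $\Delta(a_0+\eta)$ and to $1$ near the boundary, with $|d\chi|=O(1/\eta)$. Take $\eta$ small and then $\kappa$ small. Since $f$ vanishes to infinite order, $\chi g$ is then as $C^1$-small as we like, and its graph is symplectic.

Use this graph as the cap, in place of the graph of $f$ over $\Delta(a_0+2\eta)\setminus\Delta(a_0)$. We obtain a vertical plane $D_2$ which equals $\C\times\{w\}$ near $X_\Omega$, where $w\ne0$ tends to $0$ with $\kappa$. It meets $D_1$ only at $(q,0)\notin X_\Omega$.

Near that point $D_2$ is the line $z_2=\kappa(z_1-q)$. In a small ball, replace this line by the translate by $(q,0)$ of a surface \eqref{eq:hopf}, with $\vartheta$ decreasing from the constant $\pi/2$ to the constant $\arctan\kappa$. The two planes still meet only at $(q,0)$, and now they form a cross.
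\end{proof}

The next proposition handles the second alternative. Its proof uses two known theorems.

\begin{description}
\item[(R)] (Gromov--McDuff; see \cite[Thm.\ 9.4.2]{MS}.) Let $Q$ be a symplectic manifold diffeomorphic to $\R^4$. Suppose that $K\subset Q$ is compact, that $V\subset\C^2$ is compact and star-shaped, and that $\psi:\C^2\setminus V\to Q\setminus K$ is a symplectomorphism respecting the ends at infinity. Then for every neighborhood of $K$, there is a symplectomorphism $Q\to\C^2$ equal to $\psi^{-1}$ outside that neighborhood.
\item[(C)] (Gutt--Hutchings \cite[Prop.\ 1.20]{GH}.) If $P(x,x)$ symplectically embeds into $\{\min(\mu_1,\mu_2)\le d\}$, then $x\le d$.
\end{description}

It follows from (C) that if $P(x,x)$ embeds into a monotone toric domain $X_\Theta$, then $(x,x)\in\Theta$. Indeed, otherwise $(d,d)\notin\Theta$ for some $d<x$, and then $X_\Theta\subset\{\min(\mu_1,\mu_2)\le d\}$.

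\begin{prop}\label{prop:inflate}
Let $X'=X_{\Omega'}$ be monotone, let $x\ge y>0$, and let $\varphi:P(x,y)\to\Int(X')$ be a symplectic embedding. Suppose that there is a cross with $\varphi^{-1}(D_i)=\C\times\{w_i\}$ near $P(x,y)$, where $w_1,w_2$ are distinct interior points of $\Delta(y)$. Then $\Omega'$ contains the segment from $(x,y)$ to $(y,x)$.
\end{prop}

\begin{proof}
Apply Lemma~\ref{lem:collar} with $\iota_i(z,w)=\varphi(z,w_i+w)$. Fix $t_1,t_2\ge0$ with $t_1+t_2=x-y$. We must show that $(x-t_1,x-t_2)\in\Omega'$.

\emph{Step 1: Inflating the ambient space.} For $t\ge0$, let $\sigma_t:\C\setminus\{0\}\to\C\setminus\Delta(t)$ be the area-preserving diffeomorphism which keeps the argument and adds $t$ to $\pi|z|^2$. Put
\[
N'=\{\mu_1<t_1+\delta\}\cup\{\mu_2<t_2+\delta\}\subset\C^2.
\]
Form a symplectic manifold $Q=M\cup N'$ by identifying $\Psi(z_1,z_2)\in M$ with $(\sigma_{t_1}(z_1),\sigma_{t_2}(z_2))\in N'$, for all $(z_1,z_2)\in N$ with $z_1z_2\ne0$.

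Let $\sigma_t'$ be a radial diffeomorphism of $\C$ equal to $\sigma_t$ outside $\Delta(\delta/2)$. Then $\sigma'_{t_1}\times\sigma'_{t_2}$ is a diffeomorphism $N\to N'$ which agrees with the gluing map where $\mu_1,\mu_2>\delta/2$. Hence $Q$ is diffeomorphic to $\C^2$.

Consider the monotone region
\[
\Theta=\big\{(u,v)\in\R^2_{\ge0}\ \big|\ \big(\max(u-t_1,0),\,\max(v-t_2,0)\big)\in\Omega'\big\}
\]
and the set
\[
K=(M\cap X')\cup(N'\cap X_\Theta)\subset Q.
\]
The set $K$ is compact, because the diffeomorphism just described identifies it with a closed bounded set. Since $\Psi$ is the identity outside $X'$, the inclusion of $N'\setminus X_\Theta$ and the map $\sigma_{t_1}^{-1}\times\sigma_{t_2}^{-1}$ into $M\setminus X'$ fit together to give a symplectomorphism $\C^2\setminus X_\Theta\to Q\setminus K$. By (R), for every $c>1$ there is a symplectomorphism $Q\to\C^2$ taking $K$ into $X_{c\Theta}$.

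\emph{Step 2: Inflating the polydisk.} Remove $w_1$ and $w_2$ from $\Delta(y)$. At $w_1$ glue in a neighborhood of $\Delta(t_2)$ by $w_1+w\sim\sigma_{t_2}(w)$. At $w_2$ glue in a neighborhood of $\Delta(t_1)$ by $w_2+w\sim\sigma_{t_1}(w)$. The result is a disk $F$ of area $y+t_1+t_2=x$, so $\Delta(x)\times F$ is symplectomorphic to $P(x,x)$.

Map $\Delta(x)\times F$ to $Q$ by $\varphi$ on the old part of $F$, and on the two new disks by
\[
(z,u)\longmapsto\big(\sigma_{t_1}(g_1(z)),u\big)\in N',\qquad (z,u)\longmapsto\big(u,\sigma_{t_2}(g_2(z))\big)\in N'
\]
respectively. By \eqref{eq:product}, these maps agree on the overlaps. The images of $\Delta(x)\times\Delta(t_2)$ and $\Delta(x)\times\Delta(t_1)$ lie in $\{\mu_1>t_1,\ \mu_2\le t_2\}$ and $\{\mu_1\le t_1,\ \mu_2>t_2\}$. They are thus disjoint from each other and from $M$, and we have a symplectic embedding. Its image lies in $K$, because $g_1$ and $g_2$ take values in $\Delta(a(\Omega'))$ and $\Delta(b(\Omega'))$.

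Consequently $P(x,x)$ embeds into $X_{c\Theta}$ for every $c>1$. By (C), $(x,x)\in\Theta$, which means that $(x-t_1,x-t_2)\in\Omega'$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}(a)]
Since we may shrink the target slightly, it suffices to prove that $\Omega\subset\Omega'$ or $\Omega^\diamond\subset\Omega'$. Take $D_1$ from Lemma~\ref{lem:planes} and apply Proposition~\ref{prop:second}(b). If $\varphi$ admits two anchors, then $\Omega\subset\Omega'$ by Theorem~\ref{thm:two}.

Otherwise, let $(x,y)\in\Omega$ with $x\ge y>0$, and choose the cross with $\pi|w|^2<y$. Proposition~\ref{prop:inflate} applies to the restriction of $\varphi$ to $P(x,y)\subset X_\Omega$. So $\Omega'$ contains the segment from $(x,y)$ to $(y,x)$. The union of these segments is dense in $\Omega^\diamond$, and $\Omega'$ is closed.
\end{proof}

\begin{lem}\label{lem:swap}
If $X_\Omega$ is convex, $X_{\Omega'}$ is monotone, and $\Omega^\flat\subset\Int(\Omega')$, then $\varphi(z_1,z_2)=(z_2,z_1)$ admits an anchor as in \eqref{eq:anch}.
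\end{lem}

\begin{proof}
This is the construction of \cite[Rem.\ 1.19]{HRWY}, with the coordinates exchanged. The image of $\varphi$ lies in $X_{\Omega^\flat}$. The function $x_+$ is continuous on $[0,m]$, equals $S$ for $S\le a(\Omega)$, and is less than $S$ for $S>a(\Omega)$. For small $\epsilon>0$ we can therefore choose $\vartheta$ in \eqref{eq:hopf} so that:
\begin{itemize}
\item $\vartheta=\pi/2$ near $[0,a(\Omega)]$, and $\vartheta=0$ on $[m+\epsilon,\infty)$;
\item $S\sin^2\vartheta(S)>x_+(S)$ for $a(\Omega)<S\le m$;
\item for $S\le m+\epsilon$, the point $(S\cos^2\vartheta(S),S\sin^2\vartheta(S))$ is close enough to $\Omega^\flat$ to lie in $\Int(\Omega')$.
\end{itemize}
The surface \eqref{eq:hopf} is then a horizontal plane. By \eqref{eq:slices}, it agrees with $\C_2=\varphi(\C_1)$ near $X_{\Omega^\flat}$. Now apply Lemma~\ref{lem:planes}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:core}]
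Let $(x,y)\in\core(\Omega)$. If $y=0$, then $x\le a(\Omega)<a(\Omega')$, because the anchor has positive area $a(\Omega')-a(\Omega)$. Otherwise put
\[
\Theta=\begin{cases}[0,x]\times[0,y]&\text{if }x\ge y,\\ \{(u,v)\in[0,y]^2\mid u+v\le x+y\}&\text{if }x<y.\end{cases}
\]
Then $X_\Theta$ is a convex toric domain, and $(x,y)\in\Theta\cap\Theta^\diamond$. By monotonicity and the definition of the core, $\Theta\subset\Omega$. Theorem~\ref{thm:main}(a), applied to the restriction of the embedding to $X_\Theta$, gives $(x,y)\in\Int(\Omega')$.

If $X_\Omega$ is convex, then for every $c>1$ both $c\Omega$ and $c\Omega^\flat$ occur as targets, the latter by Lemma~\ref{lem:swap}. The intersection of these regions over all $c>1$ is $\Omega\cap\Omega^\flat$, which is $\core(\Omega)$ by \eqref{eq:core}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}(b)]
The first two cases have been proved. Suppose that $\varphi:X_{\Omega^\sharp}\to\Int(X_{\Omega'})$ is a symplectic embedding. Apply Proposition~\ref{prop:second}(a) with the coordinates of the target exchanged. We obtain a horizontal plane $D$ such that $\varphi^{-1}(D)$ equals $\C_1$ or $\C_2$ near $X_{\Omega^\sharp}$.

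In the first case, $\varphi$ restricts to an anchored embedding of $X_\Omega$. In the second case, $(z_1,z_2)\mapsto\varphi(z_2,z_1)$ is an anchored embedding of $X_{\Omega^\flat}$. By \eqref{eq:slices} the region $\Omega^\flat$ is wide, so Theorem~\ref{thm:core} gives $\Omega^\flat\subset\Int(\Omega')$. Lemma~\ref{lem:swap} then applies.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:wide}, except for the concave assertions]
For any monotone $X_\Omega$, the implication (i)$\Rightarrow$(ii) follows from Theorem~\ref{thm:core}, and (ii)$\Rightarrow$(iii) is immediate. For convex $X_\Omega$, the optimality statement in Theorem~\ref{thm:core} gives (iii)$\Rightarrow$(i).
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:exact}]
In (a) we have $\Omega^\sharp=\Omega$, so Theorem~\ref{thm:main}(b) applies.

For (b), by Theorem~\ref{thm:main} it suffices to show that if $\Omega^\diamond\subset\Int(\Omega')$, then $\Omega^\sharp$ or $\Omega^\flat$ lies in $\Int(\Omega')$. Let $(x_0,y_0)\in\Omega$ satisfy $x_0+y_0=m$ and $x_0\ge y_0$. The convex set $\R^2_{\ge0}\setminus\Int(\Omega')$ misses the segment from $(x_0,y_0)$ to $(y_0,x_0)$. It therefore meets the line $x+y=m$ on at most one side of that segment. So $\Int(\Omega')$ contains the segment from $(x_0,y_0)$ to $(0,m)$, or contains its reflection.

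In the first case, monotonicity shows that $\Int(\Omega')$ contains $\Omega^\sharp\cap\{x\le x_0\}$. The remaining points of $\Omega^\sharp$ have $x\ge y$, so they lie in $\Omega^\diamond$. Thus $\Omega^\sharp\subset\Int(\Omega')$. In the second case, the reflected argument gives $\Omega^\flat\subset\Int(\Omega')$.
\end{proof}

\subsection{Results for concave toric domains}
\label{sec:concave}

Ordinary embeddings of a union of two cylinders into one cylinder are known from \cite{GHR,CGH}. We need a version which fixes $\C_1$.

\begin{lem}\label{lem:L}
For $u,v,\epsilon>0$, there is a symplectomorphism of $\C^2$ which fixes $\{\mu_2\le v\}$ pointwise and maps $\{\mu_1\le u\}$ into $\{\mu_2<u+v+3\epsilon\}$.
\end{lem}

\begin{proof}
On $\{z_2\ne0\}$ use the coordinates $r=\mu_1+\mu_2-v$, $\theta_2$, and $w=z_1\overline{z_2}/|z_2|$. Then $\omega$ is the sum of $dr\wedge d\theta_2$ and the area form in $w$, and $\mu_2=r+v-\pi|w|^2$.

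Choose a smooth family of area-preserving embeddings $j_r:\Delta(u)\to\C$, equal to the inclusion for $r\le u+\epsilon$, such that
\begin{equation}\label{eq:annulus}
r-u-3\epsilon<\pi|j_r(w)|^2<r\qquad\text{for }r\ge u+\epsilon.
\end{equation}
To construct it, first push $\Delta(u)$ off the origin inside $\Int(\Delta(u+\epsilon))$, while $r$ runs through $[u+\epsilon,u+2\epsilon]$. For larger $r$, compose with the radial map $\sigma_{t(r)}$ from the proof of Proposition~\ref{prop:inflate}. Here $t$ is smooth, vanishes near $r=u+2\epsilon$, and satisfies $\max(0,r-u-3\epsilon)\le t(r)\le r-u-2\epsilon$. Note that the lower bound in \eqref{eq:annulus} holds for all $r$.

Extend $j_r$ to an isotopy $k_r$ of $\C$ generated by a Hamiltonian $G_r(w)$ which is supported in $\{\pi|w|^2<r\}$ and vanishes for $r\le u+\epsilon$. For $0\le\tau\le1$, put $H_\tau=r\,G_{\tau r}(w)$. This function is supported in $\{\mu_2>v\}$, so it extends by zero to $\C^2$. It is independent of $\theta_2$, so its flow preserves $r$ and is complete. At level $r$ the flow moves $w$ by $k_{\tau r}$.

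The time-one map fixes $\{\mu_2\le v\}$. It sends a point with $\mu_1\le u$ and $\mu_2>v$ to a point with $\mu_2=r+v-\pi|j_r(w)|^2<u+v+3\epsilon$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:wide} for concave toric domains]
Write $b=b(\Omega)$. If $\Omega$ is wide, it contains the segment from $(0,b)$ to $(b,0)$, so $B^4(b)\subset X_\Omega$. Conversely, suppose that $B^4(b)\subset X_\Omega$. Then the convex function whose graph is $\partial_+\Omega$ has slope at least $-1$ everywhere. Moving from a point of $\Omega$ in the direction $(1,-1)$ therefore stays in $\Omega$ until the $x$-axis is reached, so $\Omega$ is wide.

It remains to prove (iii)$\Rightarrow$(i). If $\Omega$ is not wide, then by the previous paragraph there is a point $(u,v)\notin\Omega$ with $u,v>0$ and $u+v<b$. By monotonicity, $X_\Omega\subset\{\mu_1\le u\}\cup\{\mu_2\le v\}$. Choose $\epsilon>0$ and $b'$ with $u+v+3\epsilon<b'<b$. The map in Lemma~\ref{lem:L} embeds $X_\Omega$ into $\Int(P(A,b'))$ for $A$ large. It fixes $\C_1$, so it admits an anchor by Lemma~\ref{lem:planes}. The moment region of $P(A,b')$ does not contain $(0,b)$, and so (iii) fails.
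\end{proof}

\begin{thebibliography}{99}

\bibitem{chekanov} Yu. Chekanov, \emph{Lagrangian intersections, symplectic energy, and areas of holomorphic curves}, Duke Math. J. 95 (1998), 213--226.

\bibitem{coyne} T. Coyne, \emph{Obstructions in symplectic embedding problems for four-dimensional convex toric domains}, arXiv:2610.07530.

\bibitem{CGH} D. Cristofaro-Gardiner and R. Hind, \emph{On the agreement of symplectic capacities in high dimension}, arXiv:2307.12125.

\bibitem{dragnev} D. Dragnev, \emph{Fredholm theory and transversality for noncompact pseudoholomorphic maps in symplectizations}, Comm. Pure Appl. Math. 57 (2004), 726--763.

\bibitem{gromov} M. Gromov, \emph{Pseudo holomorphic curves in symplectic manifolds}, Invent. Math. 82 (1985), 307--347.

\bibitem{GH} J. Gutt and M. Hutchings, \emph{Symplectic capacities from positive $S^1$-equivariant symplectic homology}, Algebr. Geom. Topol. 18 (2018), 3537--3600.

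\bibitem{GHR} J. Gutt, M. Hutchings, and V. G. B. Ramos, \emph{Examples around the strong Viterbo conjecture}, J. Fixed Point Theory Appl. 24 (2022).

\bibitem{HK} R. Hind and E. Kerman, \emph{New constraints on Lagrangian embeddings and the shape invariant}, arXiv:2602.10291.

\bibitem{HWZ} H. Hofer, K. Wysocki, and E. Zehnder, \emph{Properties of pseudoholomorphic curves in symplectisations}, I: Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire 13 (1996), 337--379; II: Geom. Funct. Anal. 5 (1995), 270--328.

\bibitem{revisited} M. Hutchings, \emph{The embedded contact homology index revisited}, CRM Proc. Lecture Notes 49, AMS, 2009, 263--297.

\bibitem{lec} M. Hutchings, \emph{Lecture notes on embedded contact homology}, Bolyai Soc. Math. Stud. 26, Springer, 2014, 389--484.

\bibitem{beyond} M. Hutchings, \emph{Beyond ECH capacities}, Geom. Topol. 20 (2016), 1085--1126.

\bibitem{HRWY} M. Hutchings, A. Roy, M. Weiler, and Y. Yao, \emph{Anchored symplectic embeddings}, arXiv:2407.08512.

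\bibitem{HT} M. Hutchings and C. H. Taubes, \emph{Proof of the Arnold chord conjecture in three dimensions, II}, Geom. Topol. 17 (2013), 2601--2688.

\bibitem{LM} F. Lalonde and D. McDuff, \emph{The classification of ruled symplectic 4-manifolds}, Math. Res. Lett. 3 (1996), 769--778.

\bibitem{MS} D. McDuff and D. Salamon, \emph{$J$-holomorphic curves and symplectic topology}, 2nd ed., AMS, 2012.

\bibitem{McSch} D. McDuff and F. Schlenk, \emph{The embedding capacity of 4-dimensional symplectic ellipsoids}, Ann. of Math. 175 (2012), 1191--1282.

\bibitem{MST} M. Miranda, P. A. S. Salom\~ao, and J. Trejos, \emph{Obstructions to symplectic embeddings between toric domains}, arXiv:2608.27905.

\bibitem{siefring} R. Siefring, \emph{Relative asymptotic behavior of pseudoholomorphic half-cylinders}, Comm. Pure Appl. Math. 61 (2008), 1631--1684.

\bibitem{sikorav} J.-C. Sikorav, \emph{Rigidit\'e symplectique dans le cotangent de $T^n$}, Duke Math. J. 59 (1989), 759--763.

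\end{thebibliography}

\end{document}
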